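\documentclass[final]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFA}{\mathsf{ZFA}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\BPI}{\mathsf{BPI}}
\newcommand{\ET}{(\mathsf{ET})}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Gen}{\mathrm{Gen}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}

\title{On Ellis' theorem in set theory without choice}
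\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that some choice is needed to find idempotents in compact semigroups.

Let $\ET$ be Ellis' theorem, also known as the Ellis--Numakura lemma: every
nonempty compact Hausdorff right topological semigroup has an idempotent.
We prove that $\ET$ is not a theorem of $\ZF$, even with dependent choice, and
that $\ZF+\DC+\ET$ does not yield a non-principal ultrafilter on $\Nat$. Thus
$\ET$ is a proper choice principle, strictly weaker than the Boolean prime
ideal theorem.
\end{abstract}

\maketitle

In \cite{Kr15} Kreuzer showed how to remove an idempotent ultrafilter from a
proof in higher-order arithmetic. A given proof consults the ultrafilter only
on a small algebra of sets, and only in boundedly many rounds. A tower of
\emph{partial} ultrafilters, one for each round, can therefore take its place.

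We work in set theory and study the theorem that supplies
idempotent ultrafilters in the first place. A semigroup with a topology is
\emph{right topological} if $x\mapsto xy$ is continuous for each $y$. Ellis'
theorem \cite{El58} says that such a semigroup has an idempotent if it is
nonempty, compact and Hausdorff. The jointly continuous case is due to Numakura
\cite{Nu52}. The theorem is a basic tool of Ramsey theory and topological
dynamics, see \cite{HS12}. Its usual proof applies Zorn's lemma.

Write $\ET$ for Ellis' theorem and $\BPI$ for the Boolean prime ideal theorem.
Tachtsis studied how much choice $\ET$ needs, and proved that
\begin{itemize}
\item $\ZF\vdash\BPI\to\ET$, and $\ZF$ alone proves $\ET$ for well-orderable
  semigroups \cite{Ta18}, and
\item $\ET$ holds in the basic Fraenkel model, so it does not imply $\BPI$ in
  $\ZFA$, set theory with atoms \cite{Ta24}.
\end{itemize}

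This leaves two basic questions. Is $\ET$ simply a theorem of $\ZF$? And does it
imply $\BPI$ over $\ZF$? To our knowledge both were open. We answer both in the
negative. If $\ZF$ is consistent, then
\begin{itemize}
\item $\ZF+\DC+\neg\ET$ is consistent, and one may add that idempotent
  ultrafilters on $\Nat$ exist, see Theorem~\ref{thm:main}, and
\item $\ZF+\DC+\ET$ is consistent with the statement that every ultrafilter on
  $\Nat$ is principal, see Theorem~\ref{thm:pos}.
\end{itemize}
The counterexample is a semigroup of towers of partial ultrafilters, multiplied
by concatenation. In Kreuzer's setting a tower of bounded height is enough for
each single proof. In our model all towers have bounded height, and this makes
the space of towers compact. It has no idempotent because concatenation
increases length. The second result also rests on a partial object that acts
like a total one: a filter that is maximal only among the \emph{definable}
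closed sets turns out to converge.

Much of the earlier work on idempotents without choice concerns $\beta\Nat$.
Di~Nasso and Tachtsis \cite{DT18} derived idempotent ultrafilters from the
ultrafilter theorem for $\mathbb{R}$. Fern\'andez-Bret\'on, Navarro-Castillo and
Soria-Rojas \cite{FNS24} proved that transfinitely iterated sums of a Q-point
are never idempotent. Assuming a conjecture of Blass, they also showed that a
non-principal ultrafilter need not give an idempotent one. The absence of
idempotent ultrafilters does not by itself refute $\ET$, because $\ZF$ does not
prove that the space of ultrafilters on $\Nat$ is compact.

Section~\ref{sec:perm} is a short digression. It shows that $\ET$ is true in
\emph{every} permutation model, so that no counterexample can be found by that
method.

\section{Set theories and inner models}

We write $\DC_\mu$ for the principle of dependent choice for sequences of length
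$\mu$, and $\DC$ for $\DC_\omega$. See \cite{Je73} for these principles and
\cite{Je03} for forcing and ordinal definability.

A space is \emph{compact} if every open cover has a finite subcover.
Equivalently, every family of closed sets with the finite intersection property
has a common point. No choice is needed to see that closed subsets and
continuous images of compact spaces are compact, or that compact subsets of
Hausdorff spaces are closed.

Our models are of the kind introduced by Solovay \cite{So70}. Let $W$ be a model
of $\ZFC$, let $\mu$ be an infinite cardinal and let $E\in W$. By $N(\mu,E)$ we
denote the class of all $x$ such that each element of the transitive closure of
$\{x\}$ is definable in $W$ from $E$ and some function $s\colon\mu\to\Ord$.

\begin{lemma}\label{lem:inner}
The class $N(\mu,E)$ is an inner model of $\ZF+\DC_\mu$, and it contains every
$\mu$-sequence of its elements that lies in $W$.
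\end{lemma}
\begin{proof}
The axioms of $\ZF$ are verified as for $\mathrm{HOD}$, see
\cite[Chapters~13 and~26]{Je03}. Given a $\mu$-sequence of elements, use choice
and reflection in $W$ to pick a definition of each term, and code all these
definitions by one function $\mu\to\Ord$. This gives the closure property. The
sequence required by an instance of $\DC_\mu$ can now be built in $W$, and it
then lies in $N(\mu,E)$.
\end{proof}

We also need standard facts about two extensions of $L$. For a real $t$, let
$\OD(t)$ be the class of sets definable in $W$ from $t$ and ordinals. It has a
well-order that is definable uniformly in $t$. For an infinite ordinal $\gamma$,
let $\Gen_\gamma(t)$ be the set of all $g\in\gamma^\omega$ that are generic over
$L[t]$ for the forcing $\gamma^{<\omega}$.

\begin{lemma}[cf.~\cite{So70}, {\cite[Chapter~26]{Je03}}]\label{lem:solovay}
Let $W$ be a $Q$-generic extension of $L$, where $Q$ either adds $\omega_1$
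Cohen reals or is the L\'evy collapse of an inaccessible cardinal to $\omega_1$.
In $W$ the following hold for all reals $t,r$ and all countably infinite
ordinals $\gamma$.
\begin{enumerate}[label=(\roman*)]
\item\label{s:1} Each function $\omega\to\Ord$ lies in $L[u]$ for some real $u$.
\item\label{s:2} There are a countably infinite $\delta$ and a
  $g\in\Gen_\delta(t)$ with $r\in L[t,g]$.
\item\label{s:3} Each $p\in\gamma^{<\omega}$ has an extension in
  $\Gen_\gamma(t)$.
\item\label{s:4} Let $\varphi$ be a formula whose parameters are $t$ and
  ordinals. If $g\in\Gen_\gamma(t)$ satisfies $\varphi$, then there is a finite
  initial segment $p\subseteq g$ such that every $g'\in\Gen_\gamma(t)$ extending
  $p$ satisfies $\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item \ref{s:1} follows from the chain condition. For each real $u$ the model $W$
is a $Q$-generic extension of $L[u]$. For the L\'evy collapse this is Solovay's
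factor lemma. In the Cohen case $u$ lies in the extension by countably many
coordinates. That extension is generic over $L[u]$ for a countable forcing, and
$Q$ absorbs this forcing. Items \ref{s:2} and \ref{s:3} follow by taking bounded
parts of a $Q$-generic filter over $L[t]$.

For \ref{s:4}, note that $L[t,g]=L[u]$ for a real $u$. As $Q$ is weakly
homogeneous, $\varphi(g)$ holds in $W$ if and only if $L[t,g]$ satisfies that
every condition of $Q$ forces $\varphi(g)$. Now apply the forcing theorem for
$\gamma^{<\omega}$ over $L[t]$.
\end{proof}

\section{Ellis' theorem}

\begin{definition}[Ellis' theorem, $\ET$]
By a \emph{compact semigroup} we mean a nonempty compact Hausdorff right
topological semigroup. The statement $\ET$ says that every compact semigroup has
an element $x$ with $xx=x$.
\end{definition}

The part of Ellis' argument that needs no choice is the following.

\begin{lemma}[$\ZF$, \cite{El58}]\label{lem:descent}
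Let $M$ be a compact semigroup and let $x\in M$ with $xx\ne x$. Then one of the
sets $Mx$ and $\{\,y\in M\mid yx=x\,\}$ is a nonempty proper closed subsemigroup
of $M$.
\end{lemma}
\begin{proof}
Both sets are closed and are closed under multiplication. The first is nonempty.
If it equals $M$, then the second is nonempty, and it omits $x$.
\end{proof}

\begin{proposition}[$\ZF$]\label{pro:easy}
A compact semigroup $S$ has an idempotent if it is
\begin{enumerate}[label=(\roman*)]
\item\label{e:1} well-orderable, or
\item\label{e:2} commutative.
\end{enumerate}
\end{proposition}
Item \ref{e:1} is from \cite{Ta18}. Item \ref{e:2} was obtained there, in
$\ZFA$, from the axiom of multiple choice.
\begin{proof}
For \ref{e:1}, iterate Lemma~\ref{lem:descent}, always with the least element of
the current subsemigroup, and take intersections at limit stages. The descent
must stop, and it can only stop at an idempotent.

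For \ref{e:2}, the closed sets $Sx$ have the finite intersection property, since
$Sx_1\cdots x_n\subseteq Sx_i$. Let $k$ lie in all of them. Then $k=skk$ for some
$s$, and $(sk)(sk)=s(skk)=sk$.
\end{proof}

We can now state our two main results.

\begin{theorem}\label{thm:main}
Let $\mu$ be an infinite regular cardinal of $L$. Some generic extension of $L$
has an inner model $N$ of $\ZF+\DC_\mu$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Every sequence of ordinals of length less than $\mu$ in $N$ is
  constructible.
\item In $N$ there is a compact semigroup in which $xy\ne y$ for all $x,y$.
\end{enumerate}
In particular, if $\ZF$ is consistent, then so is $\ZF+\DC+\neg\ET$.
\end{theorem}

\begin{theorem}\label{thm:pos}
Let $W$ be either of the models in Lemma~\ref{lem:solovay}. Then
$N(\omega,\emptyset)$ satisfies $\ZF+\DC+\ET$ and has no non-principal
ultrafilter on $\Nat$. In particular, if $\ZF$ is consistent, then $\ZF+\DC+\ET$
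does not prove $\BPI$.
\end{theorem}

If we take $\mu=\aleph_{\omega+1}^L$ in Theorem~\ref{thm:main}, then $N$ and $L$
have the same $V_{\omega+\omega}$. So $\ET$ can fail while $\mathbb{R}$ and its
iterated power sets are well-orderable and idempotent ultrafilters on $\Nat$
exist. For the L\'evy collapse, the model of Theorem~\ref{thm:pos} is Solovay's
model, in which all sets of reals are Lebesgue measurable.

The proofs are organized as follows.
\begin{enumerate}
\item To an algebra of sets of ordinals we attach a sequence $(K_e)$ of sets of
  partial ultrafilters. The towers of such partial ultrafilters form a Hausdorff
  right topological semigroup without idempotents.
\item We show in $\ZF$ that this semigroup is compact if $(K_e)$ has no choice
  function, provided that one can choose from finite subsets of the $K_e$.
\item We force an algebra with these two properties. The critical $K_e$ are
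  copies of the $2$-adic integers without a distinguished origin. This gives
  Theorem~\ref{thm:main}.
\item For Theorem~\ref{thm:pos} we show that definable compact Hausdorff spaces
  have definable points. Lemma~\ref{lem:descent} can then be applied to a
  minimal definable closed subsemigroup.
\end{enumerate}

\section{Towers of partial ultrafilters}

In this section we work in $\ZF$. Intervals are intervals of ordinals, and all
arithmetic is ordinal arithmetic. Fix a limit ordinal $\Lambda$.

\begin{definition}\mbox{}
\begin{itemize}
\item An algebra $\A$ of subsets of $\Lambda$ is \emph{layered} if it contains
  all intervals and, for each $e<\Lambda$, the set
  $\{\,A\in\A\mid A\subseteq e\,\}$ is well-orderable. We do not ask for a
  sequence of such well-orders.
\item A \emph{partial ultrafilter} is an ultrafilter of the Boolean algebra $\A$.
  For $j<\Lambda$ we put $\langle j\rangle:=\{\,A\in\A\mid j\in A\,\}$.
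\item For $0<e<\Lambda$, let $K_e$ be the set of partial ultrafilters that
  contain $[j,e)$ for all $j<e$. Thus $K_{j+1}=\{\langle j\rangle\}$. We put
  $K_0:=\{*\}$ for a dummy symbol $*$.
\item A \emph{selector} is a function that assigns to each nonempty finite subset
  of each $K_e$ one of its elements.
\end{itemize}
\end{definition}

For $e=\omega$ the elements of $K_e$ correspond to the partial non-principal
ultrafilters of \cite{Kr15}. The goal of this section is the following theorem.

\begin{theorem}[$\ZF$]\label{thm:tower}
Suppose that a layered algebra $\A$ has a selector and that
$\prod_{e<\Lambda}K_e=\emptyset$. Then there is a compact semigroup in which
$xy\neq y$ for all $x,y$.
\end{theorem}

From now on $\A$ is a fixed layered algebra.

\begin{lemma}\label{lem:cover}
Let $0<e<\Lambda$ and $\B\subseteq\A$. If each $F\in K_e$ contains a member of
$\B$, then for some $j<e$ finitely many members of $\B$ cover $[j,e)$.
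\end{lemma}
\begin{proof}
Otherwise the sets $[j,e)\setminus(A_1\cup\dots\cup A_k)$ with $j<e$ and
$A_i\in\B$ generate a proper filter of the Boolean algebra
$\{\,A\in\A\mid A\subseteq e\,\}$. This algebra is well-orderable, so the filter
extends to an ultrafilter $F_0$. Then $\{\,A\in\A\mid A\cap e\in F_0\,\}$ lies in
$K_e$ and contains no member of $\B$.
\end{proof}

For $\beta>0$ let $\rho(\beta)$ be the last exponent in the Cantor normal form of
$\beta$. Then $\rho(\alpha+\beta)=\rho(\beta)$, and $\rho(\beta)>0$ exactly if
$\beta$ is a limit. A \emph{base} for a limit ordinal $\beta$ is a $\gamma$ with
$\gamma+\omega^{\rho(\beta)}=\beta$. The bases form a nonempty final segment of
$\beta$.

\begin{definition}
A \emph{tower} of length $\alpha<\omega^\Lambda$ is a function $w$ on $(0,\alpha]$
with $w(\beta)\in K_{\rho(\beta)}$ for all $\beta$. We write $|w|:=\alpha$. The
set of all towers, including the empty one, is denoted by $T$.
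\end{definition}

The concatenation $v\cat w$ is the extension of $v$ of length $|v|+|w|$ with
$(v\cat w)(|v|+\beta)=w(\beta)$. It is a tower, because $\omega^\Lambda$ is closed
under addition and $\rho(|v|+\beta)=\rho(\beta)$. Concatenation is associative.

We write $w\res\delta$ for the restriction of $w$ to $(0,\delta]$, and $[w]$ for
the set of towers that extend $w$. Since $K_0$ is a singleton, $w$ has a unique
extension $w^+$ of length $|w|+1$, and $[w]=\{w\}\cup[w^+]$. For the same reason,
if neither of two towers extends the other, then they first differ at a limit
position.

To define the topology we record where a tower leaves a given one. Let $w$ have
limit length $\beta$, let $e:=\rho(\beta)$, and let $\gamma$ be a base for
$\beta$. For $x\in T$ put
\[
\pi_w(x):=\sup\{\,\delta<\beta\mid x\in[w\res\delta]\,\}.
\]
Then $\pi:=\pi_w(x)\le|x|$, and $x$ agrees with $w$ below $\pi$. If $\pi<\beta$,
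then either $x=w\res\pi$, or $\pi$ is a limit and $x(\pi)\ne w(\pi)$. If
$\pi_w(x)=\gamma+\eta$ with $\eta>1$, we define the \emph{reading} of $x$ by
\[
r_{w,\gamma}(x):=
\begin{cases}
x(\gamma+\eta) & \text{if $\eta$ is a power of $\omega$,}\\
\langle j\rangle & \text{if $\omega^j<\eta<\omega^{j+1}$.}
\end{cases}
\]
In both cases this is a partial ultrafilter. For $A\in\A$ let
\[
D(w,\gamma,A):=\{\,x\in T\mid \pi_w(x)>\gamma+1\text{ and }A\in r_{w,\gamma}(x)\,\}.
\]
This set does not depend on the last entry $w(\beta)$.

\begin{lemma}\label{lem:D}
Let $w,\beta,e,\gamma$ be as above.
\begin{enumerate}[label=(\roman*)]
\item\label{D:1} The map $A\mapsto D(w,\gamma,A)$ preserves $\emptyset$, binary
  unions and binary intersections.
\item\label{D:2} $D(w,\gamma,[j,e))=[w\res(\gamma+\omega^j+1)]$ for all $j<e$.
\item\label{D:3} If $\gamma\le\gamma'<\beta$, then for all sufficiently large
  $j<e$ and all $A\in\A$
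  \[
  D(w,\gamma',A\cap[j,e))\subseteq D(w,\gamma,A).
  \]
\item\label{D:4} If $x\in D(w,\gamma,A)$ and $v\in T$, then
  $v\cat x\in D(v\cat w,|v|+\gamma,A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item \ref{D:1} holds because readings are ultrafilters.

For \ref{D:2}, let $\pi_w(x)=\gamma+\eta$ with $1<\eta\le\omega^e$. We claim that
the reading contains $[j,e)$ if and only if $\eta>\omega^j$. This is clear if
$\eta$ is not a power of $\omega$. If $\eta=\omega^{e'}$, the reading lies in
$K_{e'}$, so it contains $[j,e)$ if and only if $e'>j$. Finally,
$\pi_w(x)>\gamma+\omega^j$ just says that $x$ extends $w\res(\gamma+\omega^j+1)$.

For \ref{D:3}, suppose first that $e=j+1$. Then $A\cap[j,e)$ is empty or equal to
$[j,e)$, and the inclusion follows from \ref{D:1} and \ref{D:2}. Now let $e$ be a
limit. Write $\gamma'=\gamma+\delta$ and take any $j<e$ with $\delta<\omega^j$. By
\ref{D:2}, a tower $x$ on the left has $\pi_w(x)=\gamma'+\eta$ with
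$\eta>\omega^j$. Then $\delta+\eta=\eta$, so $\pi_w(x)=\gamma+\eta$ and
$r_{w,\gamma}(x)=r_{w,\gamma'}(x)$.

Item \ref{D:4} follows from $\pi_{v\cat w}(v\cat x)=|v|+\pi_w(x)$.
\end{proof}

\begin{definition}
If $|w|$ is $0$ or a successor, the only \emph{basic set at} $w$ is $\{w\}$. If
$|w|=\beta$ is a limit, the basic sets at $w$ are the sets
\[
V(w,\gamma,A):=D(w,\gamma,A)\setminus[w^+],
\]
where $\gamma$ is a base for $\beta$ and $A\in w(\beta)$. A subset of $T$ is
\emph{open} if it contains a basic set at each of its points.
\end{definition}

Each basic set at $w$ contains $w$, since $r_{w,\gamma}(w)=w(\beta)$. By
Lemma~\ref{lem:D}\ref{D:1} and \ref{D:3}, the intersection of two basic sets at
$w$ contains a third. So the open sets form a topology. To check that a set is
open it suffices to look at its points of limit length.

\begin{lemma}\label{lem:hausdorff}
The sets $[v^+]$ are clopen and the sets $D(w,\gamma,A)$ are open. The space $T$
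is Hausdorff.
\end{lemma}
\begin{proof}
Let $x$ have limit length $\beta$. If $x\in[v^+]$, take a base $\gamma\ge|v|$ for
$\beta$. Then $V(x,\gamma,\Lambda)\subseteq[v^+]$. So $[v^+]$ is open.

Now let $x\notin[v^+]$. If $v$ extends $x$, then $[v^+]\subseteq[x^+]$ misses all
basic sets at $x$. Otherwise $x$ and $v$ first differ at some limit
$\delta\le\beta$. Every $y\in[v]$ then has $\pi_x(y)=\delta$ and
$y(\delta)=v(\delta)$. If $\delta<\beta$, take a base $\gamma\ge\delta$ and
$A:=\Lambda$. If $\delta=\beta$, take any base $\gamma$ and
$A\in x(\beta)\setminus v(\beta)$. In both cases $V(x,\gamma,A)$ misses $[v]$. So
$[v^+]$ is closed.

Next let $x\in D(w,\gamma,A)$ have limit length, and write
$\pi:=\pi_w(x)=\gamma+\eta$. Suppose first that $|x|>\pi$. Then $\pi=|w|$ or
$x(\pi)\neq w(\pi)$. Hence each $y\in[(x\res\pi)^+]$ has $\pi_w(y)=\pi$ and
$y(\pi)=x(\pi)$, and so it has the same reading as $x$. Thus $x$ lies in the open
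subset $[(x\res\pi)^+]$ of $D(w,\gamma,A)$.

Suppose now that $|x|=\pi$. Pick $B\in x(\pi)$, with $B\notin w(\pi)$ in case
$x(\pi)\ne w(\pi)$. We claim that for each base $\gamma'$ for $\pi$
\begin{equation}\label{eq:pi}
\pi_w(y)=\pi_x(y)\qquad\text{for all }y\in V(x,\gamma',B).
\end{equation}
As $x$ and $w$ agree below $\pi$, this can only fail if $\pi<|w|$ and $y$ extends
$w\res(\pi+1)$. But then $B\in r_{x,\gamma'}(y)=y(\pi)=w(\pi)$. By the choice of
$B$ we get $x=w\res\pi$, so $y\in[x^+]$, which is excluded. This proves
\eqref{eq:pi}.

If $\eta$ is a power of $\omega$, then $\gamma$ is a base for $\pi$ and
$A\in x(\pi)$. By \eqref{eq:pi} the readings $r_{x,\gamma}$ and $r_{w,\gamma}$
agree on $V(x,\gamma,A\cap B)$, so this basic set lies in $D(w,\gamma,A)$. If
$\omega^j<\eta<\omega^{j+1}$, then $j\in A$. Take a base
$\gamma'\ge\gamma+\omega^j$ for $\pi$. By \eqref{eq:pi} each $y\in V(x,\gamma',B)$
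satisfies $\gamma+\omega^j<\pi_w(y)\le\pi$, so
$r_{w,\gamma}(y)=\langle j\rangle$. Again a basic set at $x$ lies in
$D(w,\gamma,A)$. Hence $D(w,\gamma,A)$ is open.

Finally let $x\ne y$. If $y$ extends $x$, the clopen set $[x^+]$ separates them,
and symmetrically. Otherwise they first differ at a limit $\beta$. Let
$w:=x\res\beta$, let $\gamma$ be a base for $\beta$ and let
$A\in x(\beta)\setminus y(\beta)$. Then $D(w,\gamma,A)$ and
$D(w,\gamma,\Lambda\setminus A)$ are disjoint open sets containing $x$ and $y$.
\end{proof}

\begin{lemma}\label{lem:cont}
For each $v\in T$ the map $x\mapsto v\cat x$ is continuous.
\end{lemma}
\begin{proof}
Let $O$ be open, and let $w$ have limit length $\beta$ with $v\cat w\in O$. The
length of $v\cat w$ has the last exponent $e:=\rho(\beta)$, and its last entry is
$w(\beta)$. So $O$ contains some $V(v\cat w,\gamma,A)$ with $A\in w(\beta)$. Take
a base $\gamma'$ for $\beta$ with $|v|+\gamma'\ge\gamma$. By
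Lemma~\ref{lem:D}\ref{D:4} and \ref{D:3}, for large $j<e$ the map sends
$V(w,\gamma',A\cap[j,e))$ into
\[
V(v\cat w,|v|+\gamma',A\cap[j,e))\subseteq V(v\cat w,\gamma,A)\subseteq O.
\]
Thus the preimage of $O$ is open.
\end{proof}

\begin{lemma}\label{lem:compact}
If $\A$ has a selector and $\prod_{e<\Lambda}K_e=\emptyset$, then $T$ is compact.
\end{lemma}
\begin{proof}
Suppose that $\mathcal{O}$ is an open cover without a finite subcover. Call a
subset of $T$ \emph{small} if finitely many members of $\mathcal{O}$ cover it, and
call a tower $w$ \emph{large} if $[w]$ is not small. The empty tower is large. If
$w$ is large, then so is $w^+$, because $[w]=\{w\}\cup[w^+]$.

Let $\beta<\omega^\Lambda$ be a limit and $e:=\rho(\beta)$. Let $z$ be a function
on $(0,\beta)$ such that $z\res\delta$ is a large tower for each $\delta<\beta$.
For $F\in K_e$ let $z_F$ be the tower of length $\beta$ that extends $z$ and ends
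with $F$. We claim that
\begin{equation}\label{eq:finite}
\{\,F\in K_e\mid z_F\text{ is large}\,\}\quad\text{is finite and nonempty.}
\end{equation}

The set $D(z_F,\gamma,A)$ does not depend on $F$, so we write $D(\gamma,A)$. Let
$\B$ be the set of all $A\in\A$ such that $D(\gamma,A)\setminus[z_F]$ is small for
some base $\gamma$ for $\beta$ and some $F\in K_e$. Each $F\in K_e$ contains a
member of $\B$, because some member of $\mathcal{O}$ contains a basic set at
$z_F$. By Lemma~\ref{lem:cover} there are $A_1,\dots,A_k\in\B$ that cover $[j,e)$
for some $j<e$. Take witnesses $\gamma_i,F_i$ for $A_i\in\B$ and put
$\gamma':=\max_i\gamma_i$. Increase $j$ until Lemma~\ref{lem:D}\ref{D:3} applies
to each pair $\gamma_i\le\gamma'$. With $\delta:=\gamma'+\omega^j+1<\beta$,
Lemma~\ref{lem:D} gives
\[
[z\res\delta]=D(\gamma',[j,e))=\bigcup_{i=1}^k D(\gamma',A_i\cap[j,e))
\subseteq\bigcup_{i=1}^k D(\gamma_i,A_i).
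\]
Hence the set
\[
Y:=[z\res\delta]\setminus\bigl([z_{F_1}]\cup\dots\cup[z_{F_k}]\bigr)
\]
is small. Since $z\res\delta$ is large, one of the $z_{F_i}$ is large. If
$F\notin\{F_1,\dots,F_k\}$, then $[z_F]\subseteq Y$, so $z_F$ is not large. This
proves \eqref{eq:finite}.

Now define a function $z$ on $(0,\omega^\Lambda)$ by recursion. At a successor put
$z(\beta):=*$. At a limit let $z(\beta)$ be the value of the selector on the set
\eqref{eq:finite}. By induction every $z\res\delta$ is a large tower, so the
recursion never stops. Then $e\mapsto z(\omega^e)$ lies in $\prod_{e<\Lambda}K_e$,
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
Let $S:=[\emptyset^+]$ be the set of nonempty towers. By
Lemmas~\ref{lem:hausdorff} and~\ref{lem:compact} it is a nonempty compact
Hausdorff space. Define $xy:=y\cat x$. This is associative, and $x\mapsto xy$ is
continuous by Lemma~\ref{lem:cont}. Finally $|xy|=|y|+|x|>|y|$, so $xy\ne y$.
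\end{proof}

\begin{remark}[Resolutions]
The topology on $T$ combines two known devices, the wedge topologies on trees
\cite{Ny97} and Fedorchuk's resolutions \cite{Wa92}. Each limit of a branch is
blown up to the Stone space $K_e$. A neighborhood of $z_F$ contains the whole
cones $[z_{F'}]$ for all $F'\ne F$ close to $F$, so arbitrarily long towers can
accumulate at a short one.

The failure of choice is necessary for compactness. If $(F_e)\in\prod_e K_e$, put
$z(\beta):=F_{\rho(\beta)}$. Then the closed sets $[z\res(\delta+1)]$ decrease and
have empty intersection.
\end{remark}

\section{Forcing}

It remains to find an algebra to which Theorem~\ref{thm:tower} applies. The
symmetry argument in the last step of the next proof is Feferman's \cite{Fe65}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In $L$ let $\Lambda:=\mu^+$, and let $P$ be the forcing with partial functions
$\Lambda\to\Z$ of size less than $\mu$. It is ${<}\mu$-closed and has the
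$\mu^+$-chain condition. Let $f\colon\Lambda\to\Z$ be generic and $W:=L[f]$. Then
cardinals are preserved, and sequences of ordinals of length less than $\mu$ are
constructible. Moreover each $s\colon\mu\to\Ord$ lies in $L[f|_\alpha]$ for some
$\alpha<\Lambda$, where $f|_\alpha$ is the restriction of $f$ to $\alpha$.

Split $\Lambda$ into the blocks $I_\xi:=[\mu\cdot\xi,\mu\cdot(\xi+1))$ for
$\xi<\Lambda$, and put
\[
E_\xi:=\{\,g\colon I_\xi\to\Z\mid
g-f\text{ is constant on }[j,\mu\cdot(\xi+1))\text{ for some }j\in I_\xi\,\}.
\]
Let $E:=(E_\xi)_{\xi<\Lambda}$ and $N:=N(\mu,E)$. By Lemma~\ref{lem:inner}, $N$
satisfies $\ZF+\DC_\mu$. Each $g\in E_\xi$ is coded by a $\mu$-sequence of
ordinals, so $E\in N$.

In $N$ let $\A$ be the algebra of subsets of $\Lambda$ generated by the intervals
and the sets
\[
g^{-1}(a+2^k\Z)\qquad(\xi<\Lambda,\ g\in E_\xi,\ a\in\Z,\ k\in\Nat).
\]
We verify the hypotheses of Theorem~\ref{thm:tower} in $N$.

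\smallskip\noindent\emph{The algebra is layered.}
In $W$ each $E_\xi$ has size $\mu^{<\mu}=\mu$, and an ordinal $e<\Lambda$ meets at
most $\mu$ blocks. So $\{\,A\in\A\mid A\subseteq e\,\}$ has size at most $\mu$ in
$W$. By Lemma~\ref{lem:inner} an enumeration of it lies in $N$.

\smallskip\noindent\emph{There is a selector.}
Let $0<e<\Lambda$ and let $Y\subseteq K_e$ be finite and nonempty. We give a rule
for picking an element of $Y$ that uses only the parameter $E$.

Suppose first that $e$ is not of the form $\mu\cdot(\xi+1)$. Then each block
either is bounded below $e$ or meets $e$ in fewer than $\mu$ points. Hence for
each generator $A$, and so for each $A\in\A$, there is a $j<e$ with
$A\cap[j,e)\in L$. Two distinct members $F,F'$ of $K_e$ therefore disagree on a
constructible set. Put $F<F'$ if the $<_L$-least such set belongs to $F'$. This is
a linear order, and we pick the least element of $Y$.

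Now let $e=\mu\cdot(\xi+1)$, let $F\in K_e$ and let $g\in E_\xi$. For each $k$ the
sets $g^{-1}(a+2^k\Z)$ with $0\le a<2^k$ partition $I_\xi\in F$, so exactly one of
them lies in $F$. The resulting residues determine a $2$-adic integer $\lim_F g$.
If $g'-g$ is eventually equal to $m$, then $\lim_F g'=\lim_F g+m$. Therefore
\[
d(F,F'):=\lim\nolimits_F g-\lim\nolimits_{F'}g
\]
does not depend on $g\in E_\xi$. If $d(F,F')=0$, then $F$ and $F'$ agree on the
generators that come from $E_\xi$. All members of $K_e$ agree on the other
generators, so $F=F'$. For $F\in Y$ put
\[
\sigma(F):=\sum_{H\in Y}d(F,H).
\]
Then $\sigma(F)-\sigma(F')=|Y|\cdot d(F,F')$. The $2$-adic integers are
torsion-free, so $\sigma$ is injective on $Y$. We pick the $F\in Y$ for which the
binary expansion of $\sigma(F)$ is lexicographically least.

\smallskip\noindent\emph{There is no choice function.}
Suppose that $(F_e)_{e<\Lambda}\in N$ with $F_e\in K_e$ for all $e$. This sequence
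is definable in $W$ from $E$ and some $s\colon\mu\to\Ord$. Choose $\xi$ such that
$s\in L[f|_\alpha]$ for $\alpha:=\mu\cdot\xi$, and put $e:=\mu\cdot(\xi+1)$. Then
$F_e$ is defined in $W$ by a formula $\varphi$ from $E$, $f|_\alpha$ and ordinals.
Let
\[
A_f:=\{\,i\in I_\xi\mid f(i)\text{ is even}\,\}.
\]
The assertion that $A_f$ belongs to the set defined by $\varphi$ is a statement
about the generic object $f$, so some condition $p\subseteq f$ decides it. As
$\mu$ is regular, there is a $j\in I_\xi$ such that $[j,e)$ misses the domain of
$p$.

Let $f'$ result from $f$ by adding $1$ on $[j,e)$. This operation is induced by an
automorphism of $P$ in $L$, so $f'$ is generic and $L[f']=W$. Further
$p\subseteq f'$ and $f'|_\alpha=f|_\alpha$, and $f'$ gives the same sequence $E$ as
$f$. So $\varphi$ defines the same set $F_e$ for $f'$, and we obtain
\[
A_{f'}\in F_e\iff A_f\in F_e.
\]
But $A_f$ and $A_{f'}$ lie in $\A$, and their traces on $[j,e)\in F_e$ are
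complementary. Exactly one of them is in $F_e$, a contradiction.

\smallskip
Theorem~\ref{thm:tower}, applied in $N$, now yields the semigroup.
\end{proof}

For the rest of this section $W$ is one of the models of Lemma~\ref{lem:solovay},
and $N_0:=N(\omega,\emptyset)$. By Lemma~\ref{lem:solovay}\ref{s:1}, each element
of $N_0$ is $\OD(t)$ for some real $t$. Conversely, each $\OD(t)$ set whose
elements lie in $N_0$ belongs to $N_0$. So compactness in $N_0$ applies to all
definable families of closed sets that occur below.

\begin{lemma}\label{lem:point}
Let $X\ne\emptyset$ be a compact Hausdorff space in $N_0$ such that $X$ and its
topology are $\OD(t)$. Then $X$ has an $\OD(t)$ point.
\end{lemma}
\begin{proof}
Go through the $\OD(t)$ closed subsets of $X$ in their canonical well-order. Keep
a set if, together with the sets kept before, it has the finite intersection
property. Let $C$ be the intersection of the sets that are kept. It is a nonempty
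closed $\OD(t)$ set. Any nonempty closed $\OD(t)$ subset of $C$ was kept, and so
equals $C$. We show that $C$ is a singleton.

Take $x\in C$. By Lemma~\ref{lem:solovay}\ref{s:2} there are $\gamma$ and
$g_0\in\Gen_\gamma(t)$ such that $x$ is definable from $t$, $g_0$ and ordinals.
Hence $x=\tau(g_0)$ for an $\OD(t)$ function $\tau$ on $\gamma^\omega$. By
Lemma~\ref{lem:solovay}\ref{s:4} there is a finite $p_0\subseteq g_0$ such that
$\tau(g)\in C$ for all $g\in\Gen_\gamma(t)$ extending $p_0$. For
$p\in\gamma^{<\omega}$ extending $p_0$ and for a real $s$ put
\[
Y(p,s):=\{\,\tau(g)\mid p\subseteq g\in\Gen_\gamma(t\oplus s)\,\},
\qquad
C_p:=\bigcap_{s}\overline{Y(p,s)}.
\]
The sets $Y(p,s)$ are subsets of $C$, and they are nonempty by
Lemma~\ref{lem:solovay}\ref{s:3}. Also
$Y(p,s\oplus s')\subseteq Y(p,s)\cap Y(p,s')$. By compactness $C_p$ is a nonempty
closed subset of $C$. Since $p$ is a finite sequence of ordinals, $C_p$ is
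$\OD(t)$. Hence
\begin{equation}\label{eq:Cp}
C_p=C\qquad\text{for all }p\supseteq p_0.
\end{equation}

Suppose that $C$ has two points. Then there are disjoint open sets $U,U'\in N_0$
that both meet $C$. Choose a real $s$ such that $U$ is $\OD(s)$. By \eqref{eq:Cp}
the set $U$ meets $Y(p_0,s)$, so $\tau(g)\in U$ for some
$g\in\Gen_\gamma(t\oplus s)$ extending $p_0$. By Lemma~\ref{lem:solovay}\ref{s:4},
applied to $t\oplus s$, there is a finite $p$ with $p_0\subseteq p\subseteq g$ and
$Y(p,s)\subseteq U$. Then $C=C_p\subseteq\overline{U}$ misses $U'$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
By Lemma~\ref{lem:inner}, $N_0$ satisfies $\ZF+\DC$. Let $S$ be a compact
semigroup in $N_0$, and choose a real $t$ such that $S$, its topology and its
multiplication are $\OD(t)$. Repeat the first step of the proof of
Lemma~\ref{lem:point} with closed subsemigroups in place of closed sets. This
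gives a nonempty closed $\OD(t)$ subsemigroup $M$ that has no proper subset of the
same kind. By Lemma~\ref{lem:point}, $M$ has an $\OD(t)$ point $x$. Both sets in
Lemma~\ref{lem:descent} are then $\OD(t)$, so $xx=x$.

The absence of ultrafilters is well known, and we include the argument. Suppose
that $\mathcal{U}\in N_0$ is a non-principal ultrafilter on $\Nat$, say
$\mathcal{U}$ is $\OD(t)$. Take $g\in\Gen_\omega(t)$ and let $Z_g$ be the set of
$n$ for which $g(n)$ is even. By Lemma~\ref{lem:solovay}\ref{s:4} there is a finite
$p\subseteq g$ such that all $g'\in\Gen_\omega(t)$ extending $p$ give the same
truth value to $Z_{g'}\in\mathcal{U}$. Obtain such a $g'$ from $g$ by exchanging
the values $2m$ and $2m+1$, for all $m$, outside the domain of $p$. Then $Z_g$ and
$Z_{g'}$ are complementary up to a finite set, a contradiction.

The Cohen extension needs no large cardinal, so the consistency statement follows.
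\end{proof}

\section{Permutation models}\label{sec:perm}

Many independence results about choice are first proved in a permutation model of
$\ZFA$ and then transferred to $\ZF$, see \cite{Je73}. Theorem~\ref{thm:main}
cannot be obtained in this way. The next theorem extends the result of
\cite{Ta24} from the basic Fraenkel model to all permutation models.

\begin{theorem}\label{thm:perm}
Every permutation model of $\ZFA$, formed in a universe with choice, satisfies
$\ET$.
\end{theorem}
\begin{proof}
Let $S$ be a compact semigroup in the model and let $x\in S$. Choose a group $H$
in the normal filter that fixes $x$, the set $S$, its topology and its
multiplication. Put
\[
M:=\{\,y\in S\mid hy=y\text{ for all }h\in H\,\}.
\]
This is a nonempty subsemigroup. It lies in the model and is well-orderable there,
since $H$ fixes it pointwise.

To see that $M$ is closed, let $y\in S$ and $h\in H$ with $hy\ne y$. Take disjoint
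open sets $U\ni y$ and $U'\ni hy$. As $h$ fixes the topology, $U\cap h^{-1}U'$ is
an open neighborhood of $y$, and $h$ moves each of its points. So it misses $M$.
Now apply Proposition~\ref{pro:easy}\ref{e:1}, whose proof works in $\ZFA$ as well.
\end{proof}

This argument breaks down in the model of Theorem~\ref{thm:main}, where the
definable points need not form a closed set. The spaces $K_{\mu\cdot(\xi+1)}$
consist of limits of the definable points $\langle j\rangle$, and yet no single
parameter defines a point in all of them.

\subsection*{Concluding remarks}

Together with \cite{Ta18}, Theorems~\ref{thm:main} and~\ref{thm:pos} show that
$\ZF+\ET$ lies strictly between $\ZF$ and $\ZF+\BPI$. They also show that, over
$\ZF+\DC$, neither of $\ET$ and the existence of an idempotent ultrafilter on
$\Nat$ implies the other. We do not know whether $\ET$ is equivalent to one of the
familiar choice principles.

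Our results do not decide whether $\beta\Nat$ itself can be a counterexample. The
space of ultrafilters on $\Nat$ is compact exactly if every filter on $\Nat$
extends to an ultrafilter. So the question is whether this principle yields a
non-principal idempotent ultrafilter. By \cite{DT18} it does if the extensions can
be chosen simultaneously for all filters.

\end{document}
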